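\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\pibar}{\overline{\Pi}}
\newcommand{\rX}{{}^{(r)}X}
\newcommand{\rsX}{{}^{(r,s)}X}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\halmos}{\hfill$\Box$\medskip}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1:}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title{The Ruin Problem for Trimmed L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

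\begin{document}
\maketitle

\begin{abstract}
Let $\rX_t$ be a L\'evy process $X$, with unbounded positive jumps, from which the $r$ largest jumps up to time $t$ have been removed. This is the loss of an insurer under largest claims reinsurance. We show that $\rX$ drifts to $-\infty$ if and only if $\int_1^\infty \PP(X_t\ge0)^{r+1}\rmd t/t<\infty$, and that otherwise ruin is certain. The same integral at $0$ decides whether $\rX$ starts out negative. Whenever ruin is not certain, we give an asymptotically exact formula for its probability over an infinite horizon, with no moment or regularity assumption. We also find explicit asymptotics for Pareto, lognormal, Weibull and Cram\'er type jumps. In the Weibull case the number of jumps needed for ruin passes through infinitely many phases.
\end{abstract}

\section{Introduction}\label{s1}
A trimmed L\'evy process is what remains of a L\'evy process when, at each time, a fixed number of the largest jumps seen so far are taken out. The construction comes from robust statistics, and it has a literal meaning in insurance. If $X_t$ is the excess of claims over premiums, then $\rX_t$ is the excess left with a company which has ceded its $r$ largest claims under the largest claims reinsurance (LCR) treaty. The weak limit theory is well developed; see Kesten \cite{K93} for random walks and Fan \cite{F15} for small times. Buchmann, Ipsen and Maller \cite{BIM} proved functional limit theorems for $\rX$, and from them obtained the limiting law of the ruin time when $X$ is attracted, without centering, to a stable process.

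That setting leaves out the two questions with which ruin theory begins. Is ruin certain? If it is not, how likely is it? For $X$ itself, the first is answered by the tests of Spitzer \cite{Sp}, Rogozin (see \cite[Sections 47--48]{Sato}) and Erickson \cite{E73}. The second is answered by the Pollaczek--Khinchine formula and the estimates of Cram\'er and of Embrechts and Veraverbeke \cite{EV}. This theory depends on stationary independent increments, which trimming destroys. Ruin under LCR was studied by simulation in Fan et al.\ \cite{FGMSW}. Albrecher, Chen, Vatamidou and Zwart \cite{ACVZ} found the asymptotics of the \emph{finite time} ruin probability for regularly varying claims; see also Dombry, Tillier and Wintenberger \cite{DTW}.

Here we answer both questions for every L\'evy process with unbounded positive jumps. The answer to the first is that the integrand in Spitzer's test must be raised to the power $r+1$:
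\begin{equation}\label{spitzer}
\rX_t\to-\infty\ \text{a.s.}\quad\Longleftrightarrow\quad \int_1^\infty \PP(X_t\ge0)^{r+1}\,\frac{\rmd t}{t}<\infty .
\end{equation}
For the second, we show that the ruin probability is asymptotic to an explicit mixture of last passage functionals of ordinary, truncated, L\'evy processes. The reason is that, after a late visit above a high level, the trimmed path is unlikely to return there unless a truncated path does so too.

The closest earlier work on the first question is that of Kesten and Maller \cite{KM95}. They gave integral tests for a trimmed random walk, divided by $n$, to tend to $\pm\infty$, and found a walk of mean zero whose trimmed sums are transient. The large time test on the L\'evy measure in Theorem \ref{test} is in the line of theirs, and we claim no priority for what it says about random walks. To our knowledge \eqref{spitzer}, its small time form, and the infinite horizon results are new.

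Section \ref{s2} sets up notation and states the test, which is proved in Section \ref{s4}. Section \ref{s3} states the results on ruin probabilities, which are proved in Sections \ref{s5} and \ref{s6}. Section \ref{s7} applies them to the classical risk model.

\section{Drift and Sign of Trimmed L\'evy Processes}\label{s2}
Let $X$ be a real L\'evy process with canonical triplet $(\gamma,\sigma^2,\Pi)$. For $x>0$ put $H(x)=\Pi(x,\infty)$, $\pibar^-(x)=\Pi(-\infty,-x)$, $\pibar=H+\pibar^-$, and
\[
A(x)=\gamma+H(1)-\pibar^-(1)+\int_1^x\big(H(y)-\pibar^-(y)\big)\rmd y,\qquad
U(x)=\sigma^2+2\int_0^x y\pibar(y)\,\rmd y .
\]
These are the mean and variance of $X^{[x]}_1$, where $X^{[x]}$ is $X$ with each jump $\Delta$ replaced by $(\Delta\wedge x)\vee(-x)$. As $x\to\infty$ we have $A(x)/x\to0$ and $U(x)/x^2\to0$. As $x\downarrow0$ we have $xA(x)\to0$ and $U(x)\to\sigma^2$.

Let $\Delta X^{(i)}_t$ and $\Delta X_t^{(i),-}$ be the magnitudes of the $i$th largest positive and negative jumps in $(0,t]$, taken as $0$ if there are too few. For $r,s\in\NN_0=\{0,1,\ldots\}$ set
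\[
\rsX_t=X_t-\sum_{i=1}^r\Delta X_t^{(i)}+\sum_{i=1}^s\Delta X_t^{(i),-},\qquad \rX_t={}^{(r,0)}X_t .
\]
This is the ``trim as you go'' operation of \cite{BIM}.

\subsection{Trimming by Marks}
We use the inverse tail representation, as in Buchmann, Fan and Maller \cite{BFM}; it takes care of ties. Let $Q(w)=\inf\{y>0:H(y)\le w\}$. We may suppose that the positive jumps of $X$ are generated by a unit rate Poisson process $\mathcal N$ on $(0,\infty)^2$: a point $(\tau,w)$ produces a jump of size $Q(w)\ge0$ at time $\tau$. We call $w$ its \emph{mark}, so that small marks give large jumps. Let $V^{(i)}_t$ be the $i$th smallest mark in $(0,t]$, and put
\[
X^v_t=X_t-\sum_{(\tau,w)\in\mathcal N:\ \tau\le t,\ w\le v}Q(w),\qquad v>0 .
\]
Then $X^v$ is a L\'evy process with jumps at most $Q(v)$. It is nonincreasing in $v$ and independent of the points with marks at most $v$. For $r\ge1$,
\[
\rX_t=X_t^v\quad\text{at } v=V_t^{(r)} .
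\]
We shall often use Mecke's formula $\EE\sum_{z\in\mathcal N}F(z,\mathcal N)=\int\EE F(z,\mathcal N\cup\{z\})\rmd z$ and its multivariate version \cite[Chapter 4]{LP}.

\subsection{An Integral Test}
Let $\ell$ be $0$ or $\infty$, and write $\int^\ell$ for an integral over a sufficiently small neighbourhood of $\ell$. When $\ell=\infty$ we assume that $H(x)>0$ for all $x$, and when $\ell=0$ that $H(0+)=\infty$. In the excluded cases, removing positive jumps changes $X$ by a bounded amount, or not at all near time $0$.

\begin{theorem}\label{test}
Let $r,s\in\NN_0$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] almost surely, $\rsX_t<0$ for all $t$ near $\ell$;
\item[\rm(ii)] $\int^\ell \PP(\rsX_t\ge0)\,\rmd t/t<\infty$;
\item[\rm(iii)] $\int^\ell \PP(X_t\ge0)^{r+1}\,\rmd t/t<\infty$;
\item[\rm(iv)] we have
\begin{equation}\label{N}
A(x)<0\ \text{near }\ell,\qquad \lim_{x\to\ell}\frac{xH(x)}{A(x)}=0,\qquad \sigma=0\ \text{if }\ell=0,
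\end{equation}
and
\[
J_r:=\int^\ell\Big(\frac{x}{|A(x)|}\Big)^{r+1}\big|\rmd\big(H(x)^{r+1}\big)\big|<\infty .
\]
\end{itemize}
If they hold, then $\rsX_t/\Delta X_t^{(r+1)}\to-\infty$ a.s.\ as $t\to\ell$; in particular $\rsX_t\to-\infty$ a.s.\ when $\ell=\infty$. If they fail, then a.s.\ $\limsup_{t\to\infty}\rsX_t=\infty$ when $\ell=\infty$, and $\rsX_t>0$ for arbitrarily small $t$ when $\ell=0$.
\end{theorem}

\begin{remark}
(i) For $r=s=0$ this recovers the tests of Spitzer and Rogozin, and gives a form of those of Erickson \cite{E73} and Bertoin \cite{B97}. Conditions of the type \eqref{N} characterise $\PP(X_t<0)\to1$; see Kesten and Maller \cite{KM94} and Doney \cite{D04}.

(ii) If the jumps are unbounded in both directions, applying the theorem also to $-X$ gives a trichotomy. The process $\rsX$ drifts to $-\infty$ if (iii) holds at $\infty$, drifts to $+\infty$ if $\int^\infty\PP(X_t\le0)^{s+1}\rmd t/t<\infty$, and oscillates otherwise.
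\end{remark}

\begin{example}
A L\'evy process of unbounded variation takes both signs immediately (Rogozin \cite{R68}). Trimming destroys this property. If $\sigma=0$, $\pibar^-=0$ and $H(x)=1/x$, then $A(x)\sim\log x$ as $x\downarrow0$. So $J_r<\infty$ at $0$ exactly when $r\ge1$, and removing one jump makes the process negative on an initial interval.
\end{example}

\section{Ruin Laws for L\'evy Processes}\label{s3}
From now on in this section $r\ge1$ and $H(x)>0$ for all $x$. The ruin probability with initial capital $u>0$ is
\[
\psi_r(u)=\PP\big(\rX_t>u\ \text{for some }t>0\big),
\]
and $\psi_0$ is that of $X$. Let $L_u^v=\sup\{t:X_t^v>u\}$, with $\sup\emptyset=0$, be the last passage time of the L\'evy process $X^v$ above $u$.

\begin{theorem}\label{main}
If $\int_1^\infty\PP(X_t\ge0)^{r+1}\rmd t/t=\infty$, then $\psi_r(u)=1$ for all $u$. Otherwise $\psi_r(u)\to0$, and
\begin{equation}\label{Phi}
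\psi_r(u)\sim\Phi_r(u):=\int_0^\infty\frac{v^{r-1}}{(r-1)!}\,\EE\Big[(L^v_u)^r e^{-vL_u^v}\Big]\rmd v,\qquad u\to\infty .
\end{equation}
Moreover $\psi_r(u)\le\Phi_r(u)$ for every $u>0$.
\end{theorem}

The right side involves only classical quantities. Indeed $\PP(L^v_u>t)=\PP(X_t^v+S^v>u)$, where $S^v$ is an independent copy of $\sup_{t\ge0} X^v_t$. The theorem allows light, heavy and irregular tails and infinite means, and it applies even when $X$ itself oscillates. For the classical risk model there is an elementary series for the same asymptotics; see Proposition \ref{series}.

Under the usual tail assumptions we can be fully explicit. For heavy tails, assume
\begin{equation}\label{HT}
H(x)\sim e^{-R(x)},\quad q:=R'>0\ \text{regularly varying with index }\beta-1,\quad \liminf_{x\to\infty}xq(x)>1,
\end{equation}
where $R$ is absolutely continuous and $0\le\beta<1$. The case $\beta=0$ includes all regularly varying tails of index less than $-1$, and lognormal tails. The case $\beta>0$ includes Weibull tails.

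\begin{theorem}\label{heavy}
Assume \eqref{HT} and $\EE X_1=-\mu\in(-\infty,0)$. Let $u\to\infty$.

{\rm(i)} If $\beta=0$, then
\[
\psi_r(u)\sim I_r(u):=\int_0^\infty\frac{t^r}{r!}H(u+\mu t)^{r+1}\rmd t .
\]

{\rm(ii)} If $0<\beta<1$, let $\JJ$ be the set of the one or two integers $j\ge1$ which minimise $(r+j)j^{-\beta}$. Then
\begin{equation}\label{weib}
\psi_r(u)\sim\sum_{j\in\JJ}c_{r,j}\Big(\frac{H(u/j)}{\mu\, q(u/j)}\Big)^{r+j},\qquad
c_{r,j}=\binom{r+j}{r}\Big(\frac{j}{r+j}\Big)^{r+j+1}\Big(\frac jr\Big)^{j-1}.
\end{equation}
\end{theorem}

\begin{remark}
Formula (i) with $r=0$ is that of \cite{EV}. In (ii), ruin is caused by $r+j$ jumps of size about $u/j$, of which $r$ are trimmed. The obvious scenario $j=1$ is the only optimal one just when $\beta<\log_2\frac{r+2}{r+1}$. The optimum passes from $j$ to $j+1$ at $\beta=\log(1+\frac1{r+j})/\log(1+\frac1j)$. Without trimming there are no such transitions. A comparable optimisation over the number of big jumps appears for many-server queues in Bazhba et al.\ \cite{BBRZ}.
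\end{remark}

For light tails, assume that $X$ is non-lattice and that
\begin{equation}\label{Cr}
\EE e^{\theta X_1}=1\quad\text{and}\quad \EE e^{\theta' X_1}<\infty\quad\text{for some }0<\theta<\theta'.
\end{equation}
Let $\PP^*$ be the Esscher transform, with density $e^{\theta X_t}$ up to time $t$. Under $\PP^*$ the process $X$ has L\'evy measure $e^{\theta x}\Pi(\rmd x)$ and mean $\mu^*>0$. By Bertoin and Doney \cite{BD}, $e^{\theta u}\psi_0(u)\to C_0\in(0,\infty)$.

\begin{theorem}\label{light}
Under these assumptions, as $u\to\infty$,
\[
\psi_r(u)\sim C_0\,e^{-\theta u}\;\EE^*\exp\Big(-\theta\sum_{i=1}^r\Delta X^{(i)}_{u/\mu^*}\Big).
\]
The last factor is at least $u^{-C}$ for some constant $C$ and all large $u$.
\end{theorem}

\section{Proofs for Section \ref{s2}}\label{s4}
The letters $c$ and $C$ denote positive constants whose values may change. Put $\lambda(x)=x/|A(x)|$ and $\lambda_w=\lambda(Q(w))$. Let $Z^w$ be $X^w$ with each jump below $-Q(w)$ replaced by $-Q(w)$. Thus $Z^w\ge X^w$, and $Z^w$ is independent of the points with marks at most $w$.

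\begin{lemma}\label{chern}
Assume \eqref{N}. Then $\lambda(x)\to\ell$ as $x\to\ell$. There are $K\ge1$, $c_0>0$ and an interval $\UU$, equal to $(0,x_0]$ if $\ell=0$ and to $[x_0,\infty)$ if $\ell=\infty$, on which $A<0$ and $U(x)\le Kx|A(x)|$. For $w\in\WW:=\{w:Q(w)\in\UU\}$ and $b,t\ge0$,
\begin{equation}\label{ch}
\PP\big(Z^w_{t'}\ge-bQ(w)\ \text{for some }t'\ge t\big)\le e^{b}e^{-c_0t/\lambda_w}.
\end{equation}
\end{lemma}

\pf{Lemma \ref{chern}}
At $\infty$ we have $A(x)=o(x)$, and at $0$ we have $\lambda(x)=o(1/H(x))$. This gives the first claim. Choose $\UU$ so that $A<0$, $H>0$ and $2xH(x)\le|A(x)|$ on it. Then, almost everywhere on $\UU$,
\[
\big(x|A(x)|\big)'=|A(x)|+x\pibar^-(x)-xH(x)\ge x\pibar(x)=\tfrac12U'(x).
\]
If $\ell=0$, integration from $0$ gives $U(x)\le2x|A(x)|$. If $\ell=\infty$, it gives $U(x)\le U(x_0)+2x|A(x)|$, with $x|A(x)|$ positive and nondecreasing. So $K$ exists.

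Let $m=Q(w)$ and $\theta=1/(2Km)$. Since $Z^w\le X^{[m]}$ and $e^y-1-y\le y^2$ for $|y|\le1$,
\[
\log\EE e^{\theta Z_1^w}\le\theta A(m)+\theta^2U(m)\le-\frac1{4K\lambda(m)} .
\]
Hence $e^{\theta Z^w}$ is a supermartingale, and its maximal inequality gives \eqref{ch} with $c_0=1/(4K)$.
\halmos

Since $Q(w)>x$ if and only if $w<H(x)$, the integral $J_r$ taken over $\UU$ equals
\begin{equation}\label{Jq}
(r+1)\int_\WW w^r\lambda_w^{r+1}\rmd w .
\end{equation}
Call a point $(\tau,w)$ of $\mathcal N$ \emph{$b$-bad} if, for some $t\ge\tau$, at least $r$ points lie in $(0,t]\times(0,w)$ and $Z_t^w\ge-bQ(w)$.

\begin{lemma}\label{bad}
Assume \eqref{N}. The expected number of $b$-bad points with marks in a Borel set $\WW'\subseteq\WW$ is at most $Ce^b\int_{\WW'}w^r\lambda_w^{r+1}\rmd w$.
\end{lemma}

\pf{Lemma \ref{bad}}
Let $\tau_r(w)$ be the time of the $r$th point with mark below $w$, with $\tau_0(w)=0$. It is independent of $Z^w$. By Mecke's formula and \eqref{ch}, the expected number is at most
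\[
e^b\int_{\WW'}\rmd w\int_0^\infty\EE\exp\big(-c_0(\tau\vee\tau_r(w))/\lambda_w\big)\,\rmd\tau .
\]
Now $\int_0^\infty\PP(\tau\vee\tau_r(w)\le t)\,\rmd\tau\le t(wt)^r/r!$. Integrating this against the exponential density with rate $c_0/\lambda_w$ bounds the inner integral by $(r+1)w^r(\lambda_w/c_0)^{r+1}$.
\halmos

For lower bounds we use a one-sided version of Pruitt's function \cite{P81},
\[
h(x)=\frac{A^-(x)}{x}+\frac{U(x)}{x^2}\ \ge\ \pibar(x),\qquad A^-=\max(-A,0).
\]

\begin{lemma}\label{low}
Suppose $th(x)\le1/32$. There is an event $F(t,x)$ of probability at least $1/2$, determined by the path on $[0,t]$ and independent of the jumps exceeding $x$, with the following property. If $F(t,x)$ occurs and at least $r+1$ jumps in $(0,t]$ exceed $x$, then $\rX_t>x/2$. In particular,
\begin{equation}\label{lb}
\PP(\rX_t>x/2)\ge c\,(tH(x))^{r+1},
\end{equation}
where $c$ depends only on $r$.
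\end{lemma}

\pf{Lemma \ref{low}}
Let $Y$ be $X$ without its jumps of modulus greater than $x$. Then $\EE Y_t\ge t(A(x)-xH(x))\ge-x/32$ and $\mathrm{Var}\,Y_t\le x^2/32$. Let $F(t,x)$ be the event that $Y_t>-x/2$ and that no jump in $(0,t]$ is below $-x$. By Chebyshev's inequality its complement has probability at most $32/225+1/32<1/2$. The rest is immediate, because $tH(x)\le1$.
\halmos

\pf{Theorem \ref{test}}
\emph{Assume {\rm(iv)}.} Put $w=V_t^{(r+1)}$, so that $\Delta X_t^{(r+1)}=Q(w)$ and $\rX_t=X_t^w+Q(w)$. The $s$ largest negative jumps have total magnitude at most $sQ(w)+Z^w_t-X^w_t$. Hence
\begin{equation}\label{dom}
\rsX_t\le Z_t^w+(s+1)Q(w),\qquad w=V_t^{(r+1)} .
\end{equation}
By Lemma \ref{bad} and \eqref{Jq}, for each $b$ there are a.s.\ finitely many $b$-bad points with marks in $\WW$. As $t\to\ell$, the mark $V_t^{(r+1)}$ tends to $1/\ell$, so eventually it lies in $\WW$ and belongs to none of them. From then on $\rsX_t<(s+1-b)\Delta X_t^{(r+1)}$. This proves (i) and the limit of the ratio. When $\ell=\infty$ the denominator tends to $\infty$, so $\rsX_t\to-\infty$.

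The mark $V_t^{(r+1)}$ has density at most $t^{r+1}w^r$, and given that it equals $w$, the process $Z^w$ has its unconditional law. So \eqref{ch} and \eqref{dom} give
\begin{equation}\label{ub}
\PP(\rsX_t\ge0)\le\PP(V_t^{(r+1)}\notin\WW)+Ct^{r+1}\int_\WW w^re^{-c_0t/\lambda_w}\rmd w .
\end{equation}
The first term is $O(t)$ if $\ell=0$ and exponentially small if $\ell=\infty$. Integrating against $\rmd t/t$ and using \eqref{Jq} proves (ii).

For $0\le f\le1$, singling out the largest of $r+1$ variables shows that
\[
\Big(\int_\WW f(w)\,\rmd w\Big)^{r+1}\le(r+1)\int_\WW w^rf(w)\,\rmd w .
\]
Take \eqref{ub} with $r=s=0$, which needs only \eqref{N}, and raise it to the power $r+1$. The last inequality, with $f(w)=e^{-c_0t/\lambda_w}$, then proves (iii).

\medskip
\emph{Assume that {\rm(iv)} fails.} As $\rsX\ge\rX$, we may take $s=0$. We show that the integrals in (ii) and (iii) diverge, and that there are $t_n\to\ell$ and $x_n\to\ell$ with
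\begin{equation}\label{io}
\PP\big(\rX_{t_n}>x_n/2\ \text{infinitely often}\big)>0 .
\end{equation}
The last assertion of the theorem then follows from Blumenthal's zero--one law if $\ell=0$. If $\ell=\infty$ it follows from the Hewitt--Savage law, applied to the pieces of $X$ over unit time intervals.

\emph{Case 1: \eqref{N} fails.} There is then a sequence $x_n\to\ell$ along which
\[
\text{(a) } h(x_n)\le CH(x_n),\qquad\text{or}\qquad\text{(b) } x_nA^-(x_n)/U(x_n)\to0 .
\]
Indeed, if $\ell=0$ and $\sigma>0$, every sequence satisfies (b). Otherwise $A^-(x_n)\le Cx_nH(x_n)$ along some sequence. Passing to a subsequence, $x_n^2H(x_n)/U(x_n)$ either stays away from $0$, which gives (a), or tends to $0$, which gives (b).

In both cases we find $t_n\to\ell$ such that $\PP(\rX_t>x_n/2)\ge c$ for all $t\in[t_n,2t_n]$ and large $n$. Since $X\ge\rX$, this gives all three claims. Under (a), take $t_n=1/(64h(x_n))$ and use \eqref{lb}.

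Under (b), take $t_n=Sx_n^2/U(x_n)$ for a large constant $S$, and write $x=x_n$. For $t\in[t_n,2t_n]$, the variable $X_t^{[x]}/x$ has mean at least $-o(1)$ and variance at least $S$, and its L\'evy measure is carried by $[-1,1]$. By the Berry--Esseen theorem, its standardised distribution function is within $C/\sqrt S$ of the normal one. So we can fix $S$ with $\PP(X_t^{[x]}>(r+1)x)\ge1/4$ for large $n$.

Let $Y\ge X^{[x]}$ be obtained from $X^{[x]}$ by deleting the jumps which come from jumps of $X$ below $-x$. The event that $(0,t]$ contains no such jump is independent of $Y$ and has probability at least $e^{-2S}$. On it, $\rX_t\ge Y_t-rx$. Thus $\PP(\rX_t>x)\ge e^{-2S}/4$.

\emph{Case 2: \eqref{N} holds and $J_r=\infty$.} For integers $k$ with $2^k$ near $\ell$, let $x_k$ be the smallest point of $\UU$ at which $\lambda=2^k$. Then $x_k$ increases with $k$, and $x_k\to\ell$ as $2^k\to\ell$. Since $\lambda\le2^{k+1}$ on $(x_k,x_{k+1}]$,
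\[
\sum_k\big(2^kH(x_k)\big)^{r+1}=\infty .
\]
By Lemma \ref{chern}, $h(x_k)\le(K+1)2^{-k}$. Put $t_k=2^k/(32(K+1))$, and use \eqref{lb} for $t\in[t_{k-1},t_k]$ and $x=x_k$. With the given $r$ this shows that the integral in (ii) diverges. With $0$ in place of $r$ it shows the same for (iii).

Let $E_k$ be the event that at least $r+1$ jumps in $(t_{k-1},t_k]$ exceed $x_k$. These events are independent and their probabilities have infinite sum, so infinitely many occur. The event $F_k=F(t_k,x_k)$ is independent of the family $(E_j)_{j\ge k}$. For a finite set $I$ of indices, decompose according to the largest $k\in I$ for which $E_k$ occurs, as in the lemma of Baum, Katz and Stratton \cite{BKS}. This gives
\[
\PP\Big(\bigcup_{k\in I}E_k\cap F_k\Big)\ge\frac12\,\PP\Big(\bigcup_{k\in I}E_k\Big).
\]
So $E_k\cap F_k$ occurs infinitely often with probability at least $1/2$, and \eqref{io} follows from Lemma \ref{low}.
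\halmos

\section{Proof of Theorem \ref{main}}\label{s5}
The first assertion is contained in Theorem \ref{test}. So assume that condition (iv) of that theorem holds with $\ell=\infty$. Then $\rX_t\to-\infty$ and $\psi_r(u)\to0$. By \eqref{ch}, $X^v$ drifts to $-\infty$ for small $v$, and hence for all $v$. We need three lemmas. The first says that, after a last passage time, a L\'evy process is no more likely to climb than it was initially.

\begin{lemma}\label{harris}
Let $Y$ be a L\'evy process drifting to $-\infty$, and let $L=\sup\{t:Y_t>u\}$, with $\sup\emptyset=0$. Let $f\ge0$ be bounded and continuous with $f(0)=0$, and let $g$ be a right-continuous function on $[\eta,\infty)$, where $\eta\ge0$. Then
\[
\EE\Big[f(L);\ \sup_{t\ge\eta}\big(Y_{L+t}+g(t)\big)>u\Big]\le\EE f(L)\;\PP\Big(\sup_{t\ge\eta}\big(Y_t+g(t)\big)>0\Big).
\]
\end{lemma}

\pf{Lemma \ref{harris}}
Let $\delta$ be the probability on the right. Harris's inequality \cite{H60} says that an increasing and a decreasing event of finitely many independent variables are negatively correlated. Apply it to the increments of $Y$ over finite grids, and let the grids increase to a dense set. By right continuity, for every $y$,
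\begin{equation}\label{neg}
\PP\Big(\sup_{t\ge0}Y_t\le y,\ \sup_{t\ge\eta}(Y_t+g(t))>0\Big)\le\delta\,\PP\Big(\sup_{t\ge0}Y_t\le y\Big).
\end{equation}
Let $L_n=2^{-n}\lceil2^nL\rceil$, and let $a=k2^{-n}$ with $k\ge1$. Put $Y'_t=Y_{a+t}-Y_a$. Then
\[
\{L_n=a\}=\{Y_t>u\text{ for some }t\in(a-2^{-n},a]\}\cap\Big\{\sup_{t\ge0}Y'_t\le u-Y_a\Big\}.
\]
On this event $Y_a\le u$, so $Y_{a+t}+g(t)>u$ implies $Y'_t+g(t)>0$. Condition on the path up to time $a$, apply \eqref{neg} to $Y'$, multiply by $f(a)$ and sum over $k$. This proves the lemma with $L_n$ in place of $L$. Finally $L_n\downarrow L$, so $Y_{L_n+t}\to Y_{L+t}$ for each $t$, and Fatou's lemma applies.
\halmos

The next lemma concerns a trimmed process restarted with its $r$th smallest mark equal to $v$. Take $r$ \emph{old} marks, namely $v$ itself and $r-1$ independent uniform variables on $(0,v)$, independent of everything else. The \emph{new} marks at time $t$ are those of the points of $\mathcal N$ in $(0,t]\times(0,v)$. Let $\eta$ be the time at which the first new mark arrives. Let $D_t$ be the sum of $Q(w)$ over all old and new marks $w$ except the $r$ smallest. Then $D_t=0$ for $t<\eta$, and $(D,\eta)$ is independent of $X^v$. Put
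\[
\delta(v)=\PP\big(X_t^v+D_t>0\ \text{for some }t\ge\eta\big).
\]

\begin{lemma}\label{delta}
$\delta(v)\to0$ as $v\downarrow0$.
\end{lemma}

\pf{Lemma \ref{delta}}
Let $v\in\WW$ and $\eps(v)=\sup_{w\le v}w\lambda_w$. Since $w\le H(Q(w)-)$ and $\lambda$ is continuous, \eqref{N} gives $\eps(v)\to0$.

Suppose $X_t^v+D_t>0$ for some $t\ge\eta$, and let $w\le v$ be the $(r+1)$st smallest among the old and new marks at time $t$. The jumps with new marks above $w$ are part of $X^w$. The remaining terms of $D_t$ number at most $r+1$, and each is at most $Q(w)$. Hence
\[
Z_t^w\ge X_t^w>-(r+1)Q(w).
\]
There are three possibilities.

First, $w$ may be old. Then some new mark below $w$ has arrived, so $t\ge\tau_1(w)$. By \eqref{ch}, for each old mark this has conditional probability at most $C\,\EE e^{-c_0\tau_1(w)/\lambda_w}\le Cw\lambda_w\le C\eps(v)$.

Second, $w$ may be new, with some old mark below it. A given $w<v$ has an old mark below it with probability at most $rw/v$. By Mecke's formula and \eqref{ch}, this possibility has probability at most
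\[
C\int_0^v\frac wv\int_0^\infty e^{-c_0\tau/\lambda_w}\,\rmd\tau\,\rmd w\le C\eps(v).
\]

Third, $w$ may be new, with no old mark below it. Then its point is $(r+1)$-bad, and Lemma \ref{bad} applies. Altogether
\[
\delta(v)\le C\eps(v)+C\int_0^vw^r\lambda_w^{r+1}\rmd w,
\]
which tends to $0$ by \eqref{Jq}.
\halmos

Write $f_v(t)=v^{r-1}t^re^{-vt}/(r-1)!$, so that $\Phi_r(u)=\int_0^\infty\EE f_v(L_u^v)\rmd v$.

\begin{lemma}\label{large}
For every sufficiently small $v_0>0$, as $u\to\infty$,
\[
\PP\Big(\sup_{t\ge0}X_t^{v_0}>u\Big)+\int_{v_0}^\infty\EE f_v(L^v_u)\,\rmd v=o(\psi_r(u)).
\]
\end{lemma}

\pf{Lemma \ref{large}}
Take $0<v_1<v_0<H(0+)$ with $v_0\in\WW$, and let $\kappa_i(\theta)=\log\EE\exp(\theta X_1^{v_i})$ for $\theta\ge0$. Each $\kappa_i$ is finite and convex. It is negative near $0$ by the proof of Lemma \ref{chern}, and it tends to $\infty$ because $X^{v_i}$ has positive jumps. So it has a unique positive zero $\theta_i$. As
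\[
\kappa_1(\theta)-\kappa_0(\theta)=\int_{v_1}^{v_0}(e^{\theta Q(w)}-1)\,\rmd w>0,\qquad\theta>0,
\]
we have $\theta_1<\theta_0$.

Now $\rX_t\ge X_t^{v_1}-rQ(v_1)$, and the overshoots of $X^{v_1}$ are at most $Q(v_1)$. Optional stopping of the martingale $\exp(\theta_1X^{v_1})$ therefore gives
\[
\psi_r(u)\ge\exp\big(-\theta_1(u+(r+1)Q(v_1))\big).
\]
So it is enough to show that both terms in the lemma are $O(e^{-\theta_0u})$.

Let $T$ be the first passage time of $X^{v_0}$ above $u$. The first term is $\PP(T<\infty)\le e^{-\theta_0u}$. For $v\ge v_0$, either $L^v_u=0$ or $L_u^v\ge T$. Since $f_v(t)\le Cv^{-1}e^{-vt/2}$ and $f_v(0)=0$, optional stopping gives
\[
\EE f_v(L_u^v)\le Cv^{-1}\EE e^{-vT/2}\le Cv^{-1}e^{-\theta(v)u},
\]
where $\theta(v)>\theta_0$ solves $\kappa_0(\theta(v))=v/2$. Because $\kappa_0(\theta)\le Ce^{C\theta}$, we have $\theta(v)\ge c\log v$ for large $v$. For $u\ge1$ the integral is thus at most $Ce^{-\theta_0(u-1)}\int_{v_0}^\infty v^{-1}e^{-\theta(v)}\rmd v=O(e^{-\theta_0u})$.
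\halmos

\pf{Theorem \ref{main}}
Call a point $(\tau,v)$ of $\mathcal N$ a \emph{candidate} if $\tau<L_u^v$ and $v$ is the $r$th smallest mark in the time interval $(0,L_u^v)$. Call a candidate \emph{final} if $\rX_t\le u$ for all $t\ge L_u^v$. We claim that there is exactly one final candidate when ruin occurs, and no candidate otherwise.

For a candidate, $\rX$ and $X^v$ agree on an interval ending at $L_u^v$. By right continuity, $X^v$ exceeds $u$ at times increasing to $L_u^v$. So ruin occurs. If the candidate is final, then $L_u^v$ equals $\Lambda:=\sup\{t:\rX_t>u\}$, and this determines $v$.

Conversely, suppose that ruin occurs, so that $0<\Lambda<\infty$. Let $v$ be the $r$th smallest mark in $(0,\Lambda)$. Then $X^v=\rX$ just before $\Lambda$. For $t\ge\Lambda$ we have $V_t^{(r)}\le v$, so $X_t^v\le\rX_t\le u$. Hence $L_u^v=\Lambda$, and the point with mark $v$ is a final candidate. The claim is proved, and $\psi_r(u)$ is the expected number of final candidates.

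We count by Mecke's formula. Adding a point with mark $v$ does not change $X^v$. Given $X^v$, and writing $L=L_u^v$, the added point is a candidate if its time lies in $(0,L)$ and exactly $r-1$ points lie in $(0,L)\times(0,v)$. The marks of candidates therefore have intensity
\[
\EE\Big[L\,\frac{(vL)^{r-1}}{(r-1)!}e^{-vL}\Big]=\EE f_v(L_u^v).
\]
This proves $\psi_r(u)\le\Phi_r(u)$.

Given $X^v$ and given that the added point is a candidate, the $r-1$ smaller marks are independent and uniform on $(0,v)$. The points after time $L$ with marks below $v$ form an independent Poisson process. Thus $\rX_{L+t}=X^v_{L+t}+D_t$ for $t\ge0$, where $(D,\eta)$ has the law described before Lemma \ref{delta} and is independent of $X^v$. The candidate fails to be final only if $X_{L+t}^v+D_t>u$ for some $t\ge\eta$. Apply Lemma \ref{harris} conditionally on $(D,\eta)$. It shows that the marks of non-final candidates have intensity at most $\delta(v)\EE f_v(L_u^v)$. Hence, for small $v_0$,
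\[
\psi_r(u)\ge\Big(1-\sup_{v\le v_0}\delta(v)\Big)\int_0^{v_0}\EE f_v(L_u^v)\,\rmd v .
\]
By Lemma \ref{large}, $\limsup_{u\to\infty}\Phi_r(u)/\psi_r(u)\le(1-\sup_{v\le v_0}\delta(v))^{-1}$. Let $v_0\downarrow0$ and use Lemma \ref{delta}.
\halmos

\section{Proofs of Theorems \ref{heavy} and \ref{light}}\label{s6}
Assume first the hypotheses of Theorem \ref{heavy}. We use Karamata's theorem, the uniform convergence theorem and Potter's bounds \cite[Section 1.5]{BGT}. The function $R$ is regularly varying with index $\beta$, and $xq(x)/R(x)\to\beta$. For some $\alpha>1$ we have $R(x)\ge\alpha\log x$ for large $x$, and $H(bx)\le Cb^{-\alpha}H(x)$ for $b,x\ge1$.

Fix $\mu/2<\mu'<\mu<\mu''$. Let $Y^x$ be $X$ without its jumps exceeding $x$, and put
\[
W^x=\sup_{t\ge0}(Y_t^x+\mu't)\le\sup_{t\ge0}(X_t+\mu't)<\infty .
\]

\begin{lemma}\label{lund}
There are $c_1,\delta_1>0$, not depending on $\mu'$, such that for all large $x$ and $T$,
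\begin{align}
\PP(W^x>y)&\le\exp\big(-c_1R(x)y/x\big),\qquad y\ge0,\label{W}\\
\PP\big(\rX_t>0\ \text{for some }t\ge T\big)&\le C\int_{\delta_1T}^\infty y^rH(y)^{r+1}\rmd y .\label{late}
\end{align}
\end{lemma}

\pf{Lemma \ref{lund}}
Choose $c_1$ with $(1-2c_1)\alpha>1$, and let $\theta=c_1R(x)/x$, which tends to $0$. By the L\'evy--Khintchine formula and integration by parts,
\[
\log\EE e^{\theta Y_1^x}\le-\mu\theta+o(\theta)+\theta\int_1^x(e^{\theta y}-1)H(y)\,\rmd y .
\]
By Potter's bounds there is a $y_0$ with $\theta y\le2c_1R(y)$ for $y_0\le y\le x$. On that range the integrand is at most $Ce^{-(1-2c_1)R(y)}$, which is integrable. So the integral tends to $0$. Thus $\exp(\theta(Y_t^x+\mu't))$ is a supermartingale for large $x$, and \eqref{W} follows.

Let $\delta=c_1\mu/(2r+2)$. If at most $r$ jumps in $(0,2T]$ exceed $\delta T$, then $\rX_t\le W^{\delta T}-\mu'T$ on $[T,2T]$. So the probability that $\rX_t>0$ for some $t\in[T,2T]$ is at most
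\[
(2TH(\delta T))^{r+1}+e^{-(r+1)R(\delta T)}\le C\int_{\delta T/2}^{\delta T}y^rH(y)^{r+1}\rmd y .
\]
Summing over $T,2T,4T,\ldots$ gives \eqref{late} with $\delta_1=\delta/2$.
\halmos

In both parts of Theorem \ref{heavy} we fix a small $\eps>0$ and call a jump \emph{big} if it exceeds $\eps u$. Write $Y=Y^{\eps u}$ and $W=W^{\eps u}$; these are independent of the big jumps. For $x\in\RR^k$ with $k>r$, let $\Theta(x)$ be the sum of all but the $r$ largest coordinates. Suppose that exactly $k$ big jumps, of sizes $x_1,\ldots,x_k$, have occurred by time $t'$, the last at time $t$. If $k\le r$, then $\rX_{t'}\le W$. If $k>r$, then
\begin{equation}\label{dec}
\rX_{t'}=Y_{t'}+\Theta(x)\le W-\mu't+\Theta(x).
\end{equation}
The time and sizes of the first $k$ big jumps have joint law
\begin{equation}\label{dens}
\frac{t^{k-1}}{(k-1)!}\,e^{-tH(\eps u)}\,\rmd t\,\Pi(\rmd x_1)\cdots\Pi(\rmd x_k),\qquad x_i>\eps u,
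\end{equation}
where $t$ is the time of the $k$th.

For lower bounds, fix $x_*$ with $\EE Y_1^{x_*}>-\mu''$, and let $G_b=\{Y_t^{x_*}\ge-b-\mu''t\text{ for all }t\}$. Then $\PP(G_b)\to1$ as $b\to\infty$. For large $u$, the event $G_b$ is independent of the big jumps, and on it $Y_t\ge-b-\mu''t$ for all $t$.

\medskip
\pf{Theorem \ref{heavy}, Part (i)}
For $b\ge2$, the substitution $y=bx/2$ gives
\begin{equation}\label{tail}
\int_{bu}^\infty y^rH(y)^{r+1}\rmd y\le Cb^{-(\alpha-1)(r+1)}\int_{2u}^\infty x^rH(x)^{r+1}\rmd x\le Cb^{-(\alpha-1)(r+1)}I_r(u).
\end{equation}
By \eqref{late}, ruin after time $Bu$ therefore has probability at most an arbitrarily small multiple of $I_r(u)$, once $B$ is large.

Put $\rho(u)=R(u)-\log u$, which is at least $(1-1/\alpha)R(u)$. As $R$ is slowly varying,
\[
I_r(u)\ge c\,(uH(2u))^{r+1}=\exp\big(-(r+1+o(1))\rho(u)\big).
\]
The probability of at least $r+2$ big jumps by time $Bu$ is at most $(BuH(\eps u))^{r+2}=\exp(-(r+2+o(1))\rho(u))$, which is $o(I_r(u))$. By \eqref{W}, also $\PP(W>u/2)=o(I_r(u))$, provided $c_1/(2\eps)>r+1$.

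It remains to consider ruin with exactly $r+1$ big jumps and $W\le u/2$. By \eqref{dec} and \eqref{dens}, this has probability at most
\[
\EE\Big[\int_0^\infty\frac{t^r}{r!}H(u+\mu't-W)^{r+1}\rmd t;\ W\le\frac u2\Big]\le(1+o(1))\Big(\frac{\mu}{\mu'}\Big)^{r+1}I_r(u)\,\EE e^{Cq(u)W},
\]
because $\sup_{y\ge u/2}q(y)\le Cq(u)$. The last expectation tends to $1$ by \eqref{W}, since $uq(u)=o(R(u))$. Letting $B\to\infty$ and $\mu'\uparrow\mu$ proves the upper bound.

Ruin occurs if $G_b$ occurs and the first $r+1$ big jumps all exceed $u+b+\mu''t$, where $t$ is the time of the last of them. Hence
\[
\psi_r(u)\ge\PP(G_b)\,e^{-BuH(\eps u)}\int_0^{Bu}\frac{t^r}{r!}H(u+b+\mu''t)^{r+1}\rmd t .
\]
Here $uH(\eps u)\to0$, and $H(x+b)\sim H(x)$ as $x\to\infty$. The omitted range $t>Bu$ is controlled by \eqref{tail}. Let $u\to\infty$, then $B,b\to\infty$, and finally $\mu''\downarrow\mu$.
\halmos

\pf{Theorem \ref{heavy}, Part (ii)}
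Let $g=\min_{j\ge1}(r+j)j^{-\beta}\le r+1$. The right side of \eqref{weib} is $\exp(-(g+o(1))R(u))$. Call a probability \emph{negligible} if it is $O(e^{-g'R(u)})$ for some $g'>g$. Put $K=c_1\eps^{\beta-1}$, so that \eqref{W} reads
\begin{equation}\label{W2}
\PP(W>y)\le\exp\big(-(K+o(1))R(u)y/u\big),
\end{equation}
with $o(1)$ independent of $y$. We take $\eps<1/\max\JJ$ so small that $K>g$ and that $K$ exceeds a further constant, depending only on $r$ and $\beta$, which appears in Step 3.

\emph{Step 1: localisation.} By \eqref{late}, ruin after time $Bu$ is negligible if $\delta_1B>1$. The event that more than $k_0$ big jumps occur by time $Bu$ is negligible if $k_0\eps^\beta>g$. So is $\{W>u\}$. This leaves ruin by time $Bu$ with exactly $k$ big jumps, where $r<k\le k_0$. By \eqref{dec}, the sizes of these jumps and $W$, all divided by $u$, then form a point of
\[
\mathcal C_k=\{(x,w)\in[\eps,\infty)^k\times[0,\infty):\ \Theta(x)+w\ge1\}.
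\]
Let $I(x,w)=\sum_ix_i^\beta+Kw$. We claim that $I\ge g$ on $\mathcal C_k$, and that equality requires $j=k-r\in\JJ$, $w=0$ and $x_1=\cdots=x_k=1/j$.

To see this, order the coordinates decreasingly and put $y=\Theta(x)$. Then
\[
\sum_ix_i^\beta\ge(r+1)x_{r+1}^\beta+\sum_{i>r+1}x_i^\beta ,
\]
with equality only if $x_1=\cdots=x_{r+1}$. The right side is strictly concave on the simplex $\{x_{r+1}\ge\cdots\ge x_k\ge0,\ \sum_{i>r}x_i=y\}$, so it is minimised only at vertices. The vertex with $l$ coordinates equal to $y/l$, and the others zero, gives the value $(r+l)l^{-\beta}y^\beta\ge gy^\beta$. Only the vertex with $l=k-r$ has $x_k>0$. Finally, when $y+w\ge1$ we have $gy^\beta+Kw\ge g$, with equality only at $y=1$, $w=0$. This proves the claim.

Fix a small $\delta>0$. If $k-r=j\in\JJ$, remove from $\mathcal C_k$ the points with $\max_i|x_i-1/j|<\delta$; otherwise remove nothing. As $I$ has compact level sets, its infimum over what remains exceeds $g$. By capping the coordinates and rounding them down to a fine grid, we can cover the remainder by finitely many orthants $\{(x,w)\ge z\}$ with $I(z)>g$. By \eqref{dens} and \eqref{W2}, each contributes at most $(Bu)^k\exp(-(I(z)-o(1))R(u))$, which is negligible.

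\emph{Step 2: an integral.} Fix $j\in\JJ$ and $k=r+j$. For $z_1\ge\cdots\ge z_k$ put $d_i=z_i-z_{i+1}$. Then $\Theta(z)=jz_k+\sum_{r<i<k}(i-r)d_i$, and so
\begin{equation}\label{id}
\sum_{i=1}^kz_i=\frac kj\,\Theta(z)+\sum_{i=1}^ri\,d_i+\sum_{r<i<k}\frac{r(k-i)}{j}\,d_i .
\end{equation}
The map $z\mapsto(\Theta(z),d_1,\ldots,d_{k-1})$ has Jacobian $j$ in absolute value. Therefore
\begin{equation}\label{const}
\frac1{k!}\int_{\RR^k}\Theta(z)_+^k\,e^{-\sum z_i}\rmd z=\frac1j\cdot k!\Big(\frac jk\Big)^{k+1}\cdot\frac1{r!}\cdot\frac{(j/r)^{j-1}}{(j-1)!}=c_{r,j}.
\end{equation}
All coefficients in \eqref{id} are positive. Writing $\|z\|=\sum|z_i|$, we deduce that there are $c_2,C_2>0$, depending only on $r$ and $j$, with
\begin{equation}\label{coer}
\sum_iz_i\ge c_2\|z\|-C_2\max(-\Theta(z),0),\qquad z\in\RR^k .
\end{equation}

\emph{Step 3: the upper bound.} By \eqref{dec} and \eqref{dens}, ruin with exactly $k$ big jumps, all within $\delta u$ of $u/j$, has probability at most
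\begin{equation}\label{loc}
\frac1{k!\,\mu'^k}\,\EE\int_{\max|x_i-u/j|\le\delta u}\big(\Theta(x)-u+W\big)_+^k\,\Pi(\rmd x_1)\cdots\Pi(\rmd x_k).
\end{equation}
Put $a=1/q(u/j)$ and $p=e^{-R(u/j)}$. Substitute $x_i=Q(pe^{-z_i})$, so that $\Pi(\rmd x_i)$ becomes $pe^{-z_i}\rmd z_i$, and let $y_i=(x_i-u/j)/a$. Then \eqref{loc} equals $(ap/\mu')^k/k!$ times
\begin{equation}\label{loc2}
\EE\int\big(\Theta(y)+W/a\big)_+^k\,e^{-\sum z_i}\rmd z,
\end{equation}
taken over the corresponding range of $z$.

Since $H\sim e^{-R}$ and $R$ is continuous, $R(Q(w))=-\log w+o(1)$ as $w\downarrow0$. Thus $R(x_i)-R(u/j)=z_i+o(1)$, uniformly over the range. The uniform convergence theorem for $q$ now shows two things. For each fixed $z$, we have $y\to z$. Also, given $\eta>0$, we have $\|y-z\|\le\eta\|z\|+1$ throughout the range, if $\delta$ is small and $u$ is large.

Take $\eta=c_2/(2C_2)$. As $|\Theta(y)-\Theta(z)|\le\|y-z\|$, the integrand vanishes unless $-\Theta(z)\le W/a+\eta\|z\|+1$. By \eqref{coer}, it is therefore at most
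\[
C\exp\big((C_2+1)W/a-c_2\|z\|/4\big).
\]
Now $W/a\to0$ a.s., and $aR(u)/u\to j^{\beta-1}/\beta$. By \eqref{W2}, $\EE e^{(C_2+2)W/a}$ stays bounded if $Kj^{\beta-1}/\beta>C_2+2$, which is the further condition on $K$. By uniform integrability and \eqref{const}, the quantity \eqref{loc2} tends to $k!\,c_{r,j}$. Since $p\sim H(u/j)$, summing over $j\in\JJ$ and letting $\mu'\uparrow\mu$ proves the upper bound.

\emph{Step 4: the lower bound.} Fix $Z>0$. Consider the event that $G_b$ occurs, that the first $k$ big jumps have $\max_i|z_i|\le Z$, and that the last of them arrives at a time $t$ with $\Theta(x)>u+b+\mu''t$. By \eqref{dec} this event implies ruin. On it $t=O(a)$, and $aH(\eps u)\to0$. So by \eqref{dens} its probability is asymptotic to
\[
\PP(G_b)\Big(\frac{ap}{\mu''}\Big)^k\frac1{k!}\int_{[-Z,Z]^k}\Theta(z)_+^k\,e^{-\sum z_i}\rmd z .
\]
For large $u$ these events are disjoint for different $j$, because the first big jump is close to $u/j$. Sum over $j\in\JJ$, let $Z,b\to\infty$, and then let $\mu''\downarrow\mu$.
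\halmos

\pf{Theorem \ref{light}}
Write $\Sigma_t=X_t-\rX_t$ and $F(t)=\EE^*e^{-\theta\Sigma_t}$, and let $H^*$ be the positive tail of the L\'evy measure under $\PP^*$. By \eqref{Cr}, $X_1$ has exponential moments of small order under $\PP^*$, and $H^*$ decays exponentially. So $\EE^*\Sigma_t=O(\log t)$, and Jensen's inequality gives $F(t)\ge t^{-C}$ for large $t$.

Let $t=u/\mu^*$ and $t_\pm=t\pm t^{2/3}$. With $T$ the ruin time of $\rX$, a change of measure gives
\[
e^{\theta u}\psi_r(u)=\EE^*\big[e^{-\theta(X_T-u)};\,T<\infty\big],\qquad X_T-u\ge\Sigma_T\ge0 .
\]
Let $G$ be the event that $\Sigma_{2t}\le t^{3/5}$ and $|X_\tau-\mu^*\tau|\le t^{3/5}$ for all $\tau\le2t$. By the exponential maximal inequality, $\PP^*(G^c)$ decays faster than any power of $t$, so it is $o(F(t_-))$. On $G$ we have $t_-<T\le t_+$ for large $u$.

Let $E$ be the event that some jump in $(t_-,t_+]$ exceeds $\Delta X^{(r)}_{t_-}$. Given the path up to $t_-$, it has probability at most $2t^{2/3}H^*(\Delta X_{t_-}^{(r)})$. By the representation through marks, $t_-H^*(\Delta X^{(r)}_{t_-})$ is stochastically smaller than a Gamma$(r,1)$ variable. So $H^*(\Delta X^{(r)}_{t_-})\le t^{-5/6}$, except on an event whose probability decays faster than any power of $t$. Consequently
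\begin{equation}\label{norec}
\EE^*\big[e^{-\theta\Sigma_{t_-}};E\big]=o(F(t_-)).
\end{equation}
Off $E$, the process $\Sigma$ is constant on $[t_-,t_+]$. In particular $F(t)\sim F(t_-)$.

Let $O$ be the overshoot of $X$ at its first passage, after time $t_-$, above the level $u+\Sigma_{t_-}$. On $G\setminus E$ this passage takes place at time $T$, so $X_T-u=\Sigma_{t_-}+O$. On $G\cap E$ we still have $X_T-u\ge\Sigma_{t_-}$. Let $G_-=\{X_{t_-}\le\mu^*t_-+t^{3/5}\}$, which contains $G$. By \eqref{norec},
\[
e^{\theta u}\psi_r(u)=\EE^*\big[e^{-\theta\Sigma_{t_-}}e^{-\theta O};G_-\big]+o(F(t_-)).
\]
On $G_-$, the conditional mean of $e^{-\theta O}$ given the path up to $t_-$ is $e^{\theta y}\psi_0(y)$, where
\[
y=u+\Sigma_{t_-}-X_{t_-}\ge\mu^*t^{2/3}-t^{3/5}\to\infty .
\]
It therefore converges uniformly to $C_0$, and $e^{\theta u}\psi_r(u)\sim C_0F(t_-)\sim C_0F(t)$.
\halmos

\section{Applications to Reinsurance}\label{s7}
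Consider the classical model $X_t=\sum_{i\le N_t}\xi_i-t$. Here $N$ is a Poisson process of rate $\nu$, the claims $\xi_i>0$ are i.i.d., unbounded and independent of $N$, and premiums come in at unit rate. Put $\rho=\nu\EE\xi_1$. Without reinsurance, ruin is certain exactly when $\rho\ge1$.

Under LCR this net profit condition changes. If $\rho>1$, then $A(x)>0$ for large $x$, and ruin is certain for every $r$. But if $\rho=1$, then $A(x)=-\int_x^\infty H(y)\rmd y$, and Theorem \ref{test} can go either way. For example, let $\int_x^\infty H(y)\rmd y=\exp(-(\log x)^{1-a})$ for large $x$, where $0<a<1$. Then $xH(x)/|A(x)|=(1-a)(\log x)^{-a}$, and ruin is certain if and only if $(r+1)a\le1$. So any prescribed number of claims can be the least number which must be ceded. The same test applies to the ECOMOR treaty, whose retained loss is $\rX_t+r\Delta X_t^{(r+1)}$, by the last part of Theorem \ref{test}.

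When $\rho<1$, the last passage argument gives a series valid for every claim distribution. Let ${}^{(r)}S_n$ be the sum of $\xi_1,\ldots,\xi_n$ without the $r$ largest.

\begin{prop}\label{series}
Let $\rho<1$ and $r\ge1$, and put $\zeta_n={}^{(r)}S_n-u$. As $u\to\infty$,
\[
\psi_r(u)\sim(1-\rho)\sum_{n>r}\EE\Big[e^{-\nu\zeta_n}\frac{(\nu\zeta_n)^n}{n!};\ \zeta_n>0\Big].
\]
The right side is a lower bound for $\psi_r(u)$ for every $u>0$.
\end{prop}

For $r=0$ the two sides are equal, which is a classical identity; see Tak\'acs \cite{T67}.

\medskip
\pf{Proposition \ref{series}}
The path of $\rX$ jumps upwards and otherwise decreases at unit rate. It crosses $u$ downwards with exactly $n$ claims received when $\zeta_n>0$ and $N_{\zeta_n}=n$. So the sum is the expected number $\mathcal D(u)$ of downcrossings. Ruin occurs if and only if there is a last downcrossing.

The increments of $\rX$ are at most those of $X$. Thus each downcrossing is the last with conditional probability at least $\PP(\sup_tX_t\le0)=1-\rho$, which gives the lower bound.

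Fix a small $v$. If $V^{(r)}\le v$ at a downcrossing, the later increments of $\rX$ are at least those of $X^v$. That downcrossing is then the last with conditional probability at most $1-\rho_v$, where $\rho_v=\int_v^\infty Q(w)\rmd w$. If instead $V^{(r)}>v$ at a downcrossing, then $X^v$ has exceeded $u$. By Lemma \ref{large},
\[
\psi_r(u)\le(1-\rho_v)\mathcal D(u)+o(\psi_r(u)).
\]
Finally $\rho_v\to\rho$ as $v\downarrow0$.
\halmos

Theorems \ref{heavy} and \ref{light} show how the benefit of the treaty depends on the claims. If $H$ is regularly varying with index $-\alpha<-1$, then
\[
\psi_r(u)\sim\frac{\Gamma((r+1)(\alpha-1))}{\Gamma((r+1)\alpha)}\Big(\frac{uH(u)}{1-\rho}\Big)^{r+1},
\]
which is of order $\psi_0(u)^{r+1}$. For Weibull claims, the power $r+1$ is replaced, on the logarithmic scale, by $\min_j(r+j)j^{-\beta}$, and this decreases to $1$ as $\beta\uparrow1$.

For exponential claims of mean $1$, put $p=(1-\rho)/\rho$. Then $\theta=1-\rho$, $\mu^*=p$, $C_0=\rho$ and $H^*(x)=e^{-\rho x}$. The last factor in Theorem \ref{light} is $\EE\prod_{i\le r}\min(1,p\Gamma_i/u)^p$, where the $\Gamma_i$ are the points of a unit rate Poisson process. Hence
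\[
\psi_r(u)\sim\frac{\rho^r\,\Gamma(r/\rho)}{(r-1)!}\Big(\frac pu\Big)^{rp}e^{-(1-\rho)u},
\]
and the treaty gains only a power of the initial capital.

\end{document}
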